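\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A pointwise proof of boundedness]{A pointwise proof of boundedness for
reaction-diffusion systems with intermediate sum conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morgan and Tang proved that planar reaction-diffusion systems with a
Lyapunov-like function and quadratic intermediate sums have global solutions,
which are uniformly bounded in the dissipative case. We give a short proof that
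consists of differentiating two heat averages of the solution. It needs no
duality, maximal regularity, energy estimate, H\"older estimate or iteration of
exponents, and it works in every space dimension. With one additional lemma it
also gives their theorem on quasi-uniform diffusion coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Given a smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge1$, with outer
unit normal $\nu$, and constants $d_1,\dots,d_m>0$, we consider the problem
\begin{equation}\label{sys}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=f_i(u)&\text{in }\Omega\times(0,T),\\
\partial_\nu u_i=0&\text{on }\partial\Omega\times(0,T),\\
u_i(\cdot,0)=u_{i,0}&\text{in }\Omega,
\end{cases}
\end{equation}
for $u=(u_1,\dots,u_m)$. We write $|u|=\sum_i|u_i|$, $A=\min_id_i$ and
$B=\max_id_i$. The hypotheses are those of Morgan and Tang \cite{MT20}.
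\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The map $f:\mathbb R^m\to\mathbb R^m$ is locally Lipschitz.
\item\label{A2} If $u\in[0,\infty)^m$ and $u_i=0$, then $f_i(u)\ge0$.
\item\label{A3} There are $K\ge0$ and continuous convex functions
$h_i:[0,\infty)\to[0,\infty)$, each of class $C^2$ on $(0,\infty)$ and with a
positive derivative at some point, such that
\[
\sum_{i=1}^mh_i'(u_i)f_i(u)\le K\Big(1+\sum_{i=1}^mh_i(u_i)\Big)
\quad\text{on }(0,\infty)^m.
\]
\item\label{A4} There are $r\ge1$, $C>0$ and numbers $a_{kj}\ge0$ with
$a_{kk}>0$ such that
\[
\sum_{j=1}^ka_{kj}f_j(u)\le C(1+|u|)^r\quad\text{on }[0,\infty)^m,
\qquad k=1,\dots,m.
\]
\item\label{A5} There are $\mu,C>0$ such that $f_i(u)\le C(1+|u|^\mu)$ on
$[0,\infty)^m$ for every $i$.
\end{enumerate}

The first two hypotheses provide a nonnegative local solution. Hypothesis
\eqref{A3} covers control of mass, where the $h_i$ are linear, and dissipation
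of entropy, where $h_i(y)=y\log y-y+1$. The \emph{intermediate sum condition}
\eqref{A4} asks that production terms of degree above $r$ be cancelled by losses
in earlier equations. No restriction is placed on $\mu$.

Control of mass alone does not prevent blow-up \cite{PS97}; see the survey
\cite{Pie10}. The results closest to ours, and their methods, are the following.
\begin{itemize}
\item Passing estimates from one component to the next by duality goes back to
\cite{HMP87,Mor89}. Morgan and Tang \cite{MT20} treat $n=r=2$, and quasi-uniform
diffusion in any dimension. For $n=r=2$ they start from the $L^{2+\varepsilon}$
estimate of \cite{CDF14}, which rests on maximal regularity and interpolation.
They raise the exponent step by step, with a duality argument for each
component, and then repeat the proof with time cut-offs to get uniform bounds.
\item In \cite{FMTY21,STY23} the duality between components is replaced by
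$L^p$ energies built from weighted mixed monomials. To reach $n=r=2$, the results
there require an estimate beyond $L^2$ or an entropy inequality. For $n=1$,
cubic intermediate sums are treated in \cite{YKSTZ} by a Morrey estimate.
\item If every $f_i$ has quadratic growth, solutions are global in all
dimensions under control of mass \cite{FMT20}; see also
\cite{Kan90,Sou18,CGV19}. A short proof for the four-species system with $n\le3$
is given in \cite{BDD26}. These results do not cover large $\mu$.
\item Bouton, Desvillettes and Dietert \cite{BDD25} obtain global existence for
mass dissipating systems with quadratic intermediate sums when $n\le4$. They use
a H\"older estimate, proved by decay of oscillations up to the boundary, and
one-sided interpolation inequalities.
\end{itemize}

We prove the following theorem without these tools. The case $n=r=2$ is
\cite[Theorem 1.1]{MT20}. The argument makes no use of the dimension, so we state
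it for all $n$.

\begin{theorem}[Quadratic intermediate sums]\label{thm1}
Let $n\ge1$, and let \eqref{A1}--\eqref{A5} hold with $r=2$, or more generally
with $r\le2+\alpha$, where $\alpha=\alpha(\Omega,B/A)>0$ is given in Lemma
\ref{mono}. Then every bounded nonnegative initial datum gives rise to a unique
global nonnegative classical solution of \eqref{sys}. If $K=0$, then also
\begin{equation}\label{unif}
\sup_{t\ge0}\|u_i(t)\|_{L^\infty(\Omega)}<\infty,\qquad i=1,\dots,m.
\end{equation}
\end{theorem}

Here is an outline. Let $P_t$ be the Neumann heat semigroup,
$Z=1+\sum_ih_i(u_i)$, and $M$ the supremum of $1+|u|$ up to time $T$.
\begin{description}
\item[\normalfont\emph{Step 1}] The maximum principle gives the Li--Yau
inequality $t\Delta P_tg\ge-NP_tg$ for $g\ge0$ and $t\le1$. This is a classical
fact about the linear heat equation, and we include its proof.
\item[\normalfont\emph{Step 2}] Differentiating
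$\int_{As}^{2Bs}P_\sigma Z(t-s)\,d\sigma$ in $s$ shows that heat averages of $Z$
at time scale $s$ are $O(s^{\alpha-1})$.
\item[\normalfont\emph{Step 3}] Differentiating heat averages of the
intermediate sums then gives $M\le CM^\vartheta(1+\log M)^{m-1}$ with
$\vartheta<1$, which bounds $M$.
\end{description}
The time $T$ enters only through the $L^1$ norm of $Z$, so \eqref{unif} needs no
second argument.

The second main theorem of \cite{MT20} is stated in terms of a maximal
regularity constant. For $d>0$ and $1<q<\infty$, let $C_{d,q}$ be a constant,
independent of $\tau<T$, such that for every
$0\le\theta\in L^q(\Omega\times(\tau,T))$ the solution of
\begin{equation}\label{dual}
\partial_t\phi+d\Delta\phi=-\theta\ \text{ in }\Omega\times(\tau,T),\qquad
\partial_\nu\phi=0,\qquad\phi(\cdot,T)=0
\end{equation}
satisfies $\|\Delta\phi\|_{L^q}\le C_{d,q}\|\theta\|_{L^q}$ on that cylinder.
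Such constants exist by \cite{Lam87}.

\begin{theorem}[Quasi-uniform diffusion, {\cite[Theorem 1.2]{MT20}}]\label{thm2}
Let $n\ge1$ and let \eqref{A1}--\eqref{A5} hold. Suppose that for some
$p\in(1,\infty)$, with $p'=p/(p-1)$,
\begin{equation}\label{qu}
p>\frac{n+2}2(r-1)\qquad\text{and}\qquad\frac{B-A}2\,C_{\frac{A+B}2,p'}<1 .
\end{equation}
Then all conclusions of Theorem \ref{thm1} hold.
\end{theorem}

For this theorem we add one duality estimate, which brings in \eqref{qu} and
changes the exponent in Step 2.

\begin{remark}[Origin of the ideas]\hfill
\begin{itemize}
\item Step 1 is due to Li and Yau \cite{LY86}, and to Wang \cite{Wan97} for
nonconvex boundaries. Our proof follows their method.
\item The conclusion of Step 2 is a Morrey-type bound. It plays the role of the
H\"older and Morrey estimates in \cite{CGV19,FMT20,YKSTZ,BDD25}. Monotonicity
formulas with backward heat kernels are familiar from \cite{GK85,Str88}.
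\item In Step 3, closing the estimate by a sublinear inequality for the supremum
is Kanel's idea \cite{Kan90}, also used in \cite{Sou18,FMT20}. The induction over
components is that of \cite{Mor89,MT20}. Accepting a logarithm in an endpoint
estimate is in the spirit of \cite{BG80}.
\item Lemma \ref{duality} is the duality estimate of \cite{CDF14,MT20}, with a
power cut-off that makes it local in time at once.
\end{itemize}
The contributions of this paper are the monotone quantity in Step 2 and the
observation that, because of \eqref{A5}, a logarithmic bound in $L^\infty$ can
replace maximal regularity in Step 3.
\end{remark}

\noindent\textbf{Organization.} Section \ref{sec:global} contains all the
estimates and proves global existence. Section \ref{sec:uniform} reads off
\eqref{unif}, and Section \ref{sec:app} treats two reaction networks.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
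\item $Q_{\tau,T}=\Omega\times(\tau,T)$, $Q_T=Q_{0,T}$, and $\|\cdot\|_q$ is the
norm of $L^q(\Omega)$.
\item Constants $C$ and $c$ may depend on $\Omega$, the $d_i$, the objects in
\eqref{A1}--\eqref{A5} and \eqref{qu}, the exponent $\beta$ below, and an upper
bound $R$ for the initial data. \emph{They never depend on $T$.}
\end{itemize}

\section{Global existence}\label{sec:global}

\begin{definition}
A classical solution on $(0,T)$ is a function
$u\in C^{2,1}(\overline\Omega\times(0,T))^m$ that satisfies \eqref{sys}, is
bounded on $Q_\tau$ for each $\tau<T$, and belongs to $C([0,T);L^q(\Omega))^m$
for each $q<\infty$.
\end{definition}

We take two standard facts for granted. The first is local existence; see
\cite{Rot84,Pie10}.

\begin{theorem}[Local existence]\label{local}
Assume \eqref{A1}, \eqref{A2} and $0\le u_{i,0}\le R$. Then \eqref{sys} has a
unique classical solution on a maximal interval $(0,T_{\max})$. It is
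nonnegative, and it is unbounded if $T_{\max}<\infty$. There is
$t_0=t_0(R,f)>0$ such that $T_{\max}>t_0$ and $u_i\le R+1$ for $t\le t_0$.
\end{theorem}

The second is the basic theory of the Neumann heat semigroup $P_t$; see
\cite{Dav89,Rot84}. It preserves positivity and constants, so it contracts the
supremum norm. The function $P_tg$ is smooth on $\overline\Omega\times(0,\infty)$,
and $\partial_tP_tg=\Delta P_tg$. This equals $P_t\Delta g$ if
$g\in C^2(\overline\Omega)$ and $\partial_\nu g=0$. Finally,
\begin{equation}\label{smooth}
\|P_tg\|_b\le Ct^{-\frac n2(\frac1a-\frac1b)}\|g\|_a,
\qquad1\le a\le b\le\infty,\quad0<t\le1 .
\end{equation}

\begin{lemma}[Li--Yau inequality]\label{LY}
There is $N=N(\Omega)>0$ such that, for $0\le g\in C(\overline\Omega)$ and
$0<t\le t'\le1$,
\begin{gather}
t\,\Delta P_tg\ge-NP_tg,\label{ly}\\
P_tg\le(t'/t)^NP_{t'}g,\label{harnack}\\
\|\Delta P_tg\|_\infty\le Nt^{-1}\|g\|_\infty.\label{analytic}
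\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{ly} says that $t^NP_tg$ is nondecreasing, which is
\eqref{harnack}. Applied to $g$ and to $\|g\|_\infty-g$, it gives
\eqref{analytic}.

It suffices to prove \eqref{ly} for $\eta+P_\eta g$ in place of $g$ and let
$\eta\downarrow0$. So we may assume that $v=\log P_tg$ is smooth on
$\overline\Omega\times[0,1]$. It satisfies $v_t=\Delta v+|\nabla v|^2$ and
$\partial_\nu v=0$. Differentiating the boundary condition along the tangent
vector $\nabla v$ gives $\partial_\nu|\nabla v|^2\le\kappa|\nabla v|^2$ on
$\partial\Omega$, with $\kappa=\kappa(\Omega)$. Let
$\rho\in C^\infty(\overline\Omega)$ equal the distance to $\partial\Omega$ near
$\partial\Omega$, and set
\[
\psi=\tfrac38+\tfrac18\sin(3\kappa\rho),\qquad F=\psi|\nabla v|^2-v_t,\qquad
\mathcal L=\partial_t-\Delta-2\nabla v\cdot\nabla .
\]
Then $\frac14\le\psi\le\frac12$, and $\partial_\nu F\le0$ on $\partial\Omega$
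because $\partial_\nu\psi=-\kappa\psi$ there. From $\mathcal Lv_t=0$ and
$\mathcal L|\nabla v|^2=-2|D^2v|^2$ we get, with $C_1=C_1(\Omega)$,
\begin{align*}
\mathcal LF&=-2\psi|D^2v|^2-4D^2v(\nabla v,\nabla\psi)
-(\Delta\psi+2\nabla v\cdot\nabla\psi)|\nabla v|^2\\
&\le-\tfrac14|D^2v|^2+C_1\big(|\nabla v|^2+|\nabla v|^3\big).
\end{align*}
Also $-\Delta v=F+(1-\psi)|\nabla v|^2$. Where $F\ge0$ we therefore have
$n|D^2v|^2\ge F^2+\frac14|\nabla v|^4$, and so $\mathcal LF\le C_2-F^2/(4n)$ with
$C_2=C_2(\Omega)$.

Choose $N>0$ with $N^2/(4n)>N+C_2$. Suppose that $tF$ first reaches the value $N$
at $(x,t)\in\overline\Omega\times(0,1]$. At this point $F_t\ge-N/t^2$,
$\nabla F=0$ and $\Delta F\le0$. This is true also for $x\in\partial\Omega$:
maximality and $\partial_\nu F\le0$ force $\nabla F=0$, and then $D^2F$ is
nonpositive on inward directions, hence on all directions. Thus
$-N/t^2\le\mathcal LF\le C_2-N^2/(4nt^2)$, contrary to the choice of $N$.
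Therefore $-v_t\le F<N/t$, which gives \eqref{ly}.
\end{proof}

We now turn to \eqref{sys} and assume \eqref{A1}--\eqref{A5}. Decrease $t_0$ so
that $t_0\le\min\{1,1/(2B)\}$, and fix $T\in(t_0,T_{\max})$. For the moment we
assume that $\eta\le u_{i,0}\le R$ for some $\eta>0$; no constant will depend on
$\eta$. By \eqref{A1} and \eqref{A2}, $f_i(u)\ge-\omega u_i$ on $Q_T$ for some
finite $\omega$, so $u_i\ge\eta e^{-\omega t}>0$. Hence
\[
Z=1+\sum_{i=1}^mh_i(u_i)\qquad\text{and}\qquad Y=A+\sum_{i=1}^md_ih_i(u_i)
\]
are of class $C^{2,1}$ for $t>0$ and satisfy the Neumann condition. Each $h_i$ is
convex and lies above a line of positive slope. Together with \eqref{A3}, this
gives
\begin{equation}\label{Z}
\partial_tZ\le\Delta Y+KZ,\qquad AZ\le Y\le BZ,\qquad|u|\le CZ .
\end{equation}
Integrating the first inequality over $\Omega$, we get
\begin{equation}\label{mass}
\Lambda_T:=1+\sup_{0<t\le T}\|Z(t)\|_1\le Ce^{KT}.
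\end{equation}
The quantity to be estimated is the heat average
\[
E(t,s)=\|P_{As}Z(t-s)\|_\infty,\qquad t_0<t\le T,\quad0<s\le t_0 .
\]

\begin{lemma}[Monotonicity]\label{mono}
Let $H=(2B/A)^N$ and $\alpha=1/(2H)$. Then
\begin{equation}\label{E}
E(t,s)\le C(s'/s)^{1-\alpha}E(t,s')\qquad\text{for }0<s\le s'\le t_0<t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and a point of $\Omega$ at which all functions are evaluated. With $Z$
and $Y$ taken at time $t-s$, put
\[
I(s)=\int_{As}^{2Bs}P_\sigma Z\,d\sigma,\qquad0<s\le t_0 .
\]
The interval of integration has length between $Bs$ and $2Bs$, so
\eqref{harnack} gives
\begin{equation}\label{sandwich}
H^{-1}Bs\,P_{As}Z\le I(s)\le2HBs\,P_{2Bs}Z .
\end{equation}
By \eqref{Z} and the identity $P_\sigma\Delta Y=\partial_\sigma P_\sigma Y$,
\begin{align*}
I'(s)+KI(s)&\ge2B\,P_{2Bs}Z-A\,P_{As}Z-\int_{As}^{2Bs}P_\sigma\Delta Y\,d\sigma\\
&=P_{2Bs}(2BZ-Y)+P_{As}(Y-AZ)\ \ge\ B\,P_{2Bs}Z\ \ge\ \frac\alpha s\,I(s).
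\end{align*}
Thus $e^{Ks}s^{-\alpha}I(s)$ is nondecreasing, and
$I(s)\le e^K(s/s')^\alpha I(s')$. Now use the left half of \eqref{sandwich} for
$I(s)$, and $I(s')\le2Bs'E(t,s')$, which holds because the semigroup contracts
the supremum norm.
\end{proof}

\begin{proposition}[From averages to the supremum]\label{sup}
Let $L\ge1$, $\beta\ge0$ and $\beta(r-1)<1$. If
\begin{equation}\label{morrey}
E(t,s)\le Ls^{-\beta}\qquad\text{for }t_0<t\le T,\quad0<s\le t_0/4,
\end{equation}
then $\|u\|_{L^\infty(Q_T)}\le CL^c$.
\end{proposition}

\begin{proof}
Let $M_k=\|u_k\|_{L^\infty(Q_T)}$ and $M=1+\sum_kM_k<\infty$. Choose $\gamma>r-1$
with $\beta\gamma<1$, so that $\vartheta=\max\{\beta\gamma,r-\gamma\}\in[0,1)$.
After enlarging $\mu$ we may assume $\mu\ge\gamma$. Define two time scales
\[
s_1=\tfrac14t_0M^{-\mu}\ \le\ s_2=\tfrac14t_0M^{-\gamma}.
\]
Fix $k$ and $t\in(t_0,T]$. Every $w\in C^{2,1}$ with $\partial_\nu w=0$ satisfies
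\begin{equation}\label{duhamel}
-\frac d{ds}P_{d_ks}w(t-s)=P_{d_ks}\big[(\partial_tw-d_k\Delta w)(t-s)\big].
\end{equation}
First take $w=u_k$ and integrate over $(0,s_1)$. Since $f_k(u)\le CM^\mu$ by
\eqref{A5}, and $s_1M^\mu\le1$,
\begin{equation}\label{short}
u_k(t)\le P_{d_ks_1}u_k(t-s_1)+C .
\end{equation}
Next take $w=\sum_{j\le k}a_{kj}u_j$. Then $a_{kk}u_k\le w\le CZ$, and by
\eqref{A4},
\[
\partial_tw-d_k\Delta w\le CM^r+\sum_{j<k}a_{kj}(d_j-d_k)\Delta u_j .
\]
By \eqref{analytic}, $|P_{d_ks}\Delta u_j(t-s)|\le CM_j/s$. Since $d_k\ge A$, we
also have $P_{d_ks_2}w(t-s_2)\le CE(t,s_2)$. Integrating \eqref{duhamel} over
$(s_1,s_2)$ therefore gives
\begin{equation}\label{long}
a_{kk}P_{d_ks_1}u_k(t-s_1)\le CLs_2^{-\beta}+Cs_2M^r
+C\log\frac{s_2}{s_1}\sum_{j<k}M_j .
\end{equation}
Combine \eqref{short} and \eqref{long}, and recall that $u_k\le R+1$ for
$t\le t_0$. The result is
\[
M_k\le CLM^\vartheta+C\log M\sum_{j<k}M_j,\qquad k=1,\dots,m .
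\]
By induction, $M_k\le CLM^\vartheta(1+\log M)^{k-1}$. Summing over $k$,
\[
M\le CLM^\vartheta(1+\log M)^{m-1}\le CLM^{(1+\vartheta)/2}.
\]
This proves the claim with $c=2/(1-\vartheta)$.
\end{proof}

\begin{proof}[Proof of global existence in Theorem \ref{thm1}]
By \eqref{smooth}, $E(t,t_0)\le C\Lambda_T$. Hence \eqref{E} with $s'=t_0$ gives
\eqref{morrey} with $\beta=1-\alpha$ and $L=C\Lambda_T$. Since
$\beta(r-1)\le1-\alpha^2<1$, Proposition \ref{sup} yields
\begin{equation}\label{main}
\|u\|_{L^\infty(Q_T)}\le C\Lambda_T^{\,c}\qquad\text{for all }T\in(t_0,T_{\max}).
\end{equation}
By \eqref{mass} and Theorem \ref{local}, $T_{\max}=\infty$.

It remains to remove the lower bound on the data. Let $0\le u_{i,0}\le R-1$, and
for $\eta\in(0,1)$ let $u^\eta$ be the solution with data $u_{i,0}+\eta$. These
solutions are global and satisfy \eqref{mass} and \eqref{main} uniformly in
$\eta$. If $T$ is less than the existence time of $u$, then $u$ and all $u^\eta$
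take values on $Q_T$ in one bounded set, on which $f$ is Lipschitz. Duhamel's
formula and Gronwall's lemma show that $u^\eta\to u$ uniformly on $Q_T$. As the
$h_i$ are continuous, $u$ satisfies \eqref{mass} and \eqref{main}, and so it is
global. Uniqueness and nonnegativity are part of Theorem \ref{local}.
\end{proof}

The next lemma is needed only for Theorem \ref{thm2}. We again assume
$u_{i,0}\ge\eta>0$.

\begin{lemma}\label{duality}
If \eqref{qu} holds, then $\|Z\|_{L^p(Q_{\tau+t_0/2,\tau+t_0})}\le C\Lambda_T$ for
$0<\tau\le T-t_0$.
\end{lemma}

\begin{proof}
Let $Q=Q_{\tau,\tau+t_0}$, $d=\frac{A+B}2$, $D=Y/Z$, $\ell=n+2$ and
$W=(t-\tau)^\ell Z$. By \eqref{Z}, $|D-d|\le\frac{B-A}2$ and
\[
\partial_tW-\Delta(DW)\le(\ell+K)(t-\tau)^{\ell-1}Z
=(\ell+K)W^{1-1/\ell}Z^{1/\ell}\quad\text{in }Q.
\]
Let $\theta=W^{p-1}$, and let
$\phi(t)=\int_t^{\tau+t_0}P_{d(s-t)}\theta(s)\,ds\ge0$ be the solution of
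\eqref{dual} on $Q$. Put $\lambda=\frac1{\ell p'}$ and
$\frac1q=\frac1{p'}-\lambda$. As $n\lambda/2<1-\lambda$, the function
$s^{-n\lambda/2}$ lies in $L^{1/(1-\lambda)}(0,1)$. So \eqref{smooth} and Young's
convolution inequality in time give
\[
\|\phi\|_{L^q(Q)}\le C\|\theta\|_{L^{p'}(Q)}=C\|W\|_{L^p(Q)}^{p-1}.
\]
We integrate by parts, using $W(\tau)=0$, and apply H\"older's inequality with
$\frac1q+\frac{1-1/\ell}p+\frac1\ell=1$:
\begin{align*}
\|W\|_{L^p(Q)}^p=\int_QW\theta
&=\int_Q\phi\,\big(\partial_tW-\Delta(DW)\big)+\int_Q(D-d)W\Delta\phi\\
&\le C\|W\|_{L^p(Q)}^{p-1/\ell}\,\|Z\|_{L^1(Q)}^{1/\ell}
+\frac{B-A}2\,C_{d,p'}\|W\|_{L^p(Q)}^p .
\end{align*}
By \eqref{qu} the last term can be absorbed. Hence
$\|W\|_{L^p(Q)}\le C\|Z\|_{L^1(Q)}\le C\Lambda_T$, and $Z\le CW$ for
$t\ge\tau+t_0/2$.
\end{proof}

\begin{proof}[Proof of global existence in Theorem \ref{thm2}]
Let $t_0<t\le T$ and $0<s\le t_0/4$. For $s'\in[s,2s]$, \eqref{E} and
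\eqref{smooth} give $E(t,s)^p\le Cs^{-n/2}\|Z(t-s')\|_p^p$. Averaging over $s'$
and using Lemma \ref{duality} with $\tau=t-t_0$, we find
\[
E(t,s)\le Cs^{-\frac{n+2}{2p}}\|Z\|_{L^p(Q_{t-t_0/2,t})}
\le C\Lambda_T\,s^{-\frac{n+2}{2p}} .
\]
For $\beta=\frac{n+2}{2p}$, the condition $\beta(r-1)<1$ is the first inequality
in \eqref{qu}. So Proposition \ref{sup} gives \eqref{main}, and the rest of the
proof of Theorem \ref{thm1} applies unchanged.
\end{proof}

\section{Uniform-in-time bounds}\label{sec:uniform}

\begin{proof}[Proof of the uniform bounds in Theorems \ref{thm1} and \ref{thm2}]
In both cases \eqref{mass} and \eqref{main} hold for all $T>t_0$, with constants
independent of $T$. If $K=0$, then $\Lambda_T\le C$ by \eqref{mass}, and
\eqref{main} gives \eqref{unif}.
\end{proof}

\begin{remark}
For $K>0$ the same two estimates show that $\|u(t)\|_\infty$ grows at most
exponentially. They also show that \eqref{unif} holds whenever the norms
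$\|h_i(u_i(t))\|_1$ are bounded in time, an extension pointed out in
\cite{MT20} for $n=2$.
\end{remark}

\section{Applications}\label{sec:app}

In both examples the nonlinearities come from the law of mass action with unit
rate constants. They are quasi-positive polynomials, so only \eqref{A3} and
\eqref{A4} need checking.

\begin{example}\label{ex1}
Consider $b_1S_1+\dots+b_kS_k\leftrightarrows S_{k+1}+S_{k+2}$ with positive
integers $b_i$. Global existence for $n\le4$ was proved in \cite{BDD25}. With
$w=u_{k+1}u_{k+2}-u_1^{b_1}\cdots u_k^{b_k}$, we have $f_i=b_iw$ for $i\le k$ and
$f_{k+1}=f_{k+2}=-w$. Hypothesis \eqref{A3} holds with $K=0$, $h_i(y)=2y/b_i$ for
$i\le k$, and $h_{k+1}(y)=h_{k+2}(y)=ky$. Hypothesis \eqref{A4} holds with $r=2$,
because
\[
f_i\le b_iu_{k+1}u_{k+2}\quad(i\le k),\qquad
f_1+b_1f_{k+1}=f_1+b_1f_{k+2}=0 .
\]
\end{example}

\begin{example}\label{ex2}
The cycle $S_1+S_2\to3S_1\to2S_1+S_3\to2S_2\to S_1+S_2$ was treated for $n=2$ in
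\cite{MT20}. Write $(y_1,y_2,y_3,y_4)=(u_1u_2,u_1^3,u_1^2u_3,u_2^2)$ and
$y_5=y_1$. Then
\[
f_1=2y_1-y_2-2y_3+y_4,\qquad f_2=-y_1+2y_3-y_4,\qquad f_3=y_2-y_3 .
\]
Each of $f_1$, $f_1+f_2$ and $f_1+f_2+f_3$ is at most $2y_1+y_4$, so \eqref{A4}
holds with $r=2$. Hypothesis \eqref{A3} holds with $h_i(y)=y\log y-y+1$ and
$K=0$, because
\[
\sum_{i=1}^3f_i\log u_i=\sum_{j=1}^4y_j\log\frac{y_{j+1}}{y_j}
\le\sum_{j=1}^4(y_{j+1}-y_j)=0 .
\]
\end{example}

Theorem \ref{thm1} now gives the following.

\begin{theorem}
In every dimension, for all positive diffusion coefficients and all bounded
nonnegative initial data, the systems of Examples \ref{ex1} and \ref{ex2} have
unique global classical solutions, and these satisfy \eqref{unif}.
\end{theorem}

\end{document}
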